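\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\price}{price}
\allowdisplaybreaks

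\begin{document}
\title{Projection onto Shift-Invariant Subspaces in Polynomial Time:\\
An Approximation Scheme for Exponential Fitting and $H_2$ Model Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the projection of a discrete-time signal onto the union of all shift-invariant subspaces of $\ell_2(\Z_+)$ of dimension at most $s$, that is, its least-squares fit by $s$ damped exponentials. In control theory this non-convex problem is known as $H_2$-optimal model reduction. We prove that it admits a polynomial-time approximation scheme: for every fixed $\veps>0$, a deterministic algorithm finds a model of order at most $s$ whose error is within a factor $1+\veps$ of the global minimum, up to an additive tolerance that affects the running time only logarithmically. The order $s$ is part of the input, and nothing is assumed about separation of the poles, their amplitudes, or the noise. The result covers all stable linear systems with one input or one output. As a consequence, any estimate of a signal with unknown shift-invariant structure can be converted into one that obeys an explicit recurrence of the correct order, at the price of a factor $2+\veps$ in the loss on the half-line.
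\end{abstract}

\section{Introduction}

Suppose that a complex signal $(x_\tau)$ is observed in standard complex Gaussian noise,
\begin{equation}\label{eq:obs}
y_\tau=x_\tau+\sigma\zeta_\tau,\qquad \tau=0,\dots,n-1,
\end{equation}
and is known only to satisfy \emph{some} linear recurrence of order $s$. In other words, $x$ lies in an unknown shift-invariant subspace of dimension $s$.

The natural way to use this information is to project onto the union of all such subspaces. This union is not convex, and the theory of adaptive denoising has developed around convex substitutes for the projection. These are the convolution-type estimators $\wh\varphi*y$ of \cite{JN09,HJNO15,OHJN16}, for which Ostrovskii and Harchaoui \cite{OH18} gave efficient algorithms, and whose risk is nearly minimax \cite{Ost24}. Such estimators are \emph{improper}: they return a denoised signal, but no recurrence, no frequencies and no decay rates.

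Here we address the projection itself, on the half-line. Given signals $y^1,\dots,y^p\in\ell_2(\Z_+)$, where $p=1$ is the basic case, the problem is
\begin{equation}\label{eq:proj}
\Opt_s:=\min\Big\{\sum_{l=1}^p\dist^2(y^l,\cS):\ \cS\subset\ell_2(\Z_+)\text{ is invariant under the left shift},\ \dim\cS\le s\Big\}.
\end{equation}
The data may be records of length $n$ padded with zeros. More generally, they may be the impulse responses of a stable system with $n$ states, $p$ inputs and one output. Then \eqref{eq:proj} is the problem of \emph{$H_2$-optimal model reduction}. Systems with one input reduce to it by transposition, and continuous-time systems by the usual order-preserving isometry between the Hardy spaces of the half-plane and the disk. For $p=1$ it is also the problem of best rational approximation in the Hardy space.

Problem \eqref{eq:proj} goes back at least to \cite{AW49}. The standard methods, such as \cite{GAB08}, seek a solution of the first-order conditions of \cite{ML67} and can end in a local minimum. Global methods enumerate the stationary points \cite{AVD21}, at a cost exponential in the order. Reformulations by rank-constrained matrix inequalities \cite{Gri97} and computable lower bounds \cite{BCQ16} are also known. This contrasts with approximation in the Hankel operator norm, which is solved by linear algebra \cite{AAK71,Glo84}. For the related problem of fitting sinusoids on an interval without frequency separation, the polynomial-time algorithms of \cite{CKPS16,CCSW26} return a larger model, and the proper algorithm of \cite{CCSW26} takes time $\tilde O(s)^{O(s)}$. We know of no published polynomial-time algorithm for \eqref{eq:proj} that keeps the order $s$ and guarantees even a constant approximation factor.

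We show that the factor $1+\veps$ is attainable in polynomial time for every fixed $\veps>0$ (Theorem~\ref{th:main}). The proof rests on three properties of \eqref{eq:proj}.
\begin{itemize}
\item[-] \emph{A rough guess is enough.} Once the optimal subspace is known up to an angle $\eta$, a semidefinite program followed by lossless rounding solves \eqref{eq:proj} up to a factor $1+O(\eta)$, however small $\Opt_s$ is compared with the data.
\item[-] \emph{Ambiguity creates slack.} If two good subspaces differ in many directions, then the order can be lowered by a proportional amount at almost no cost.
\item[-] \emph{Differences are local in frequency.} Up to this slack, the difference between two good subspaces splits into pieces of bounded size with disjoint frequency supports. Dynamic programming finds the best combination of pieces.
\end{itemize}
The rounding step is a variant of the argument of Adamjan, Arov and Krein \cite{AAK71}. The gluing of pieces follows the IMS localization formula \cite{CFKS87}, our partition of the circle is related to the annuli of \cite{GNY04}, and the use of dynamic programming follows the pattern of geometric approximation schemes \cite{Aro98}.

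\paragraph{Outline.}
Section~\ref{sec:tools} collects the analytic tools, and Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:theory} contains its analysis, the consequence for denoising, and the limitations of the result. Technical proofs are in Appendix~\ref{sec:proofs}.

\paragraph{Notation.}
We identify $x\in\ell_2(\Z_+)$ with $\sum_\tau x_\tau z^\tau\in H^2\subset L^2(\T)$. The circle $\T$ carries the normalized measure and is also viewed as $[0,1)$. A bounded function is identified with the operator of multiplication by it. The norms $\|\cdot\|$, $\|\cdot\|_\F$, $\|\cdot\|_*$ of an operator are the operator, Frobenius and trace norms, and $[X,Y]=XY-YX$. Absolute constants are denoted by $c,C$.

A \emph{Blaschke product} $B$ is a finite product of factors $b_a(z)=(z-a)/(1-\bar az)$, $|a|<1$, and a unimodular constant. Let $P_+$ be the projector of $L^2$ onto $H^2$, and $P_-=I-P_+$. Then $P_B=BP_+\bar B$ projects onto $BH^2$, and $\Pi_B=P_+-P_B$ projects onto $K_B=H^2\ominus BH^2$. The subspaces in \eqref{eq:proj} are exactly the $K_B$ with $\deg B\le s$.

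\paragraph{Data and residuals.}
The data lie in $K:=K_\Theta$ for a known Blaschke product $\Theta$ of degree $n>s$, whose zeros have modulus at most $\rho<1$. For finite records, $\Theta=z^n$ and $\rho=0$. For a system, the zeros of $\Theta$ are the conjugated eigenvalues of the state matrix. We write $X\succeq_K Y$ if the quadratic form of $X-Y$ is nonnegative on $K$, and put
\[
\Res(Z)=\sum_l\langle Zy^l,y^l\rangle,\qquad \Res(B)=\Res(P_B),\qquad \|y\|^2=\sum_l\|y^l\|^2 .
\]
Thus $\Opt_j=\min_{\deg B\le j}\Res(B)$. The minimum is attained: these products form a compact set under locally uniform convergence, and $\Res(B)$ depends continuously on finitely many derivatives of $B$ at the zeros of $\Theta$.

\section{Tools from Operator Theory}\label{sec:tools}

\subsection{Classical Facts}

We use the following facts about the spaces $K_B$; see \cite{Nik86}. If $B$ has zeros $a_1,\dots,a_d$, then $K_B$ consists of the functions $\pi(z)/\prod_j(1-\bar a_jz)$, where $\pi$ is a polynomial of degree less than $d$. It has the orthonormal basis
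\begin{equation}\label{eq:basis}
e_j=b_{a_1}\cdots b_{a_{j-1}}k_{a_j},\qquad k_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar az}.
\end{equation}
One has $\sum_j|e_j|^2=|B'|$ on $\T$, and $\|\Pi_Bk_a\|^2=1-|B(a)|^2$. For $\gamma\in H^\infty$, the operator $P_+\bar\gamma$ on $H^2$ commutes with the left shift and maps $K$ into itself. Hence the \emph{residual density} $W_B:=\sum_l|P_+(\bar By^l)|^2$ satisfies
\begin{equation}\label{eq:density}
\int W_B=\Res(B),\qquad W_B\le\Res(B)\,|\Theta'|\quad\text{on }\T .
\end{equation}

\begin{theorem}[{\cite{AAK71}; vector form in \cite[Chs.~2 and 4]{Pel03}}]\label{th:aak}
Let $\phi:\T\to\C^N$ be continuous. If the Hankel operator $u\mapsto P_-(\phi u)$ on $H^2$ has at most $d$ singular values larger than $\alpha$, then there are a Blaschke product $\beta$ of degree at most $d$ and $\gamma\in H^\infty(\C^N)$ such that $\sum_i|\gamma_i-\beta\phi_i|^2\le\alpha^2$ a.e.\ on $\T$.
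\end{theorem}

\paragraph{Two projectors.}
By \cite{Hal69}, $H^2$ is an orthogonal sum of blocks of dimension one or two that are invariant under both $P_B$ and $P_{B_0}$. On a one-dimensional block each projector equals $0$ or $1$. On a two-dimensional block both have rank one, and for some angle $\vartheta\in(0,\pi/2)$ their difference has eigenvalues $\pm\sin\vartheta$ and their sum has eigenvalues $1\pm\cos\vartheta$.

\paragraph{Energy.}
The \emph{energy} of a Lipschitz function $\chi$ on $\T$ is
\begin{equation}\label{eq:energy}
\cE(\chi):=\iint\frac{|\chi(\xi)-\chi(\xi')|^2}{|\xi-\xi'|^2}=\sum_{k\in\Z}|k|\,|\wh\chi_k|^2=\|[\chi,P_B]\|_\F^2 ,
\end{equation}
where $|\xi-\xi'|$ is the distance in $\C$. The last identity holds for every $B$, because $[\chi,P_B]=B[\chi,P_+]\bar B$.

\subsection{A Convex Cone with Lossless Rounding}

Let $T$ be the left shift restricted to $K$, and define
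\[
\cZ=\{Z\text{ Hermitian on }K:\ Z\succeq T^*ZT\},\qquad Z_\circ=\sum_{k\ge0}T^{*k}T^k .
\]
Since $T^k\to0$, the elements of $\cZ$ are positive semidefinite. For $\gamma\in H^\infty$, the form of $\gamma P_B\bar\gamma$ is $\|P_+\bar\gamma P_+\bar Bx\|^2$. Therefore its restriction to $K$ satisfies
\begin{equation}\label{eq:cone}
\gamma P_B\bar\gamma\in\cZ,\qquad \Res(\gamma P_B\bar\gamma)\le\int|\gamma|^2W_B .
\end{equation}
Let $\ind(Z)$ be the number of eigenvalues of $Z$ smaller than $1$. The restriction of $P_B$ to $K$ has index at most $\deg B$. Algorithm~\ref{alg:round} goes in the opposite direction.

\begin{algorithm}[ht]
\caption{Rounding}\label{alg:round}
\textbf{Input:} $Z\in\cZ$, an order $j<n$, a tolerance $\mu>0$.
\begin{enumerate}
\item Find the $(j+1)$-st smallest eigenvalue $\lambda$ of $Z+\mu Z_\circ$ and a corresponding eigenvector $g\in K$.
\item Return the Blaschke product $B$ formed from the zeros of $g$ in the open unit disk.
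\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:round}
The output of Algorithm~\ref{alg:round} satisfies $\deg B\le j$ and $\lambda P_B\preceq_K Z+\mu Z_\circ$. Consequently, for all $j\ge0$,
\begin{equation}\label{eq:exact}
\Opt_j=\min\{\Res(Z):\ Z\in\cZ,\ \ind(Z)\le j\}.
\end{equation}
\end{lemma}

From now on, $\eta>0$ is a working accuracy, smaller than a suitable absolute constant. The next lemma says that the cone nearly allows cutoffs in frequency, although these are not analytic.

\begin{lemma}\label{lem:local}
Let $\chi_1,\dots,\chi_N:\T\to[0,1]$ be Lipschitz functions that vanish outside disjoint sets $\Omega_1,\dots,\Omega_N$, and let $B$ be a Blaschke product. There are $Z_i\in\cZ$ with $Z_i\preceq4I$, and $Y_i\succeq0$, such that
\begin{gather*}
Z_i+Y_i\succeq_K\chi_iP_B\chi_i-6\eta\one_{\Omega_i},\\
\sum_i\tr Y_i\le5\eta^{-3}\sum_i\cE(\chi_i),\qquad
\sum_i\Res(Z_i)\le\sum_i\int\chi_i^2W_B+3\eta\Res(B).
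\end{gather*}
\end{lemma}

\section{Algorithmic Implementation}\label{sec:alg}

The algorithm repeatedly improves a \emph{reference} $B_0$ of degree at most $s$. We write $P=P_{B_0}$ and $W=W_{B_0}$.

\paragraph{Patches.}
A \emph{cutoff} consists of a finite union $\Omega$ of half-open arcs, called its support, and a Lipschitz function $\theta:\T\to[0,\pi/2]$ that vanishes outside $\Omega$. We put $\chi=\sin\theta$. A \emph{patch} consists of a cutoff, a Hermitian operator $A=\one_\Omega A\one_\Omega$ of finite rank on $L^2$, an integer $k\ge1$, and $Z\in\cZ$, such that
\begin{equation}\label{eq:patch}
Z+Y\succeq_K\chi P\chi+A-7\eta\one_\Omega\qquad\text{for some }Y\succeq0\text{ on }K\text{ with }\tr Y\le\eta k .
\end{equation}
Here $A$ is a guess for the change of the projector $P$ on $\Omega$. Its \emph{defect}
\[
\dfc(A)=\|(P+A)^2-(P+A)\|_*+\|P_-A\|_\F^2
\]
measures how far $P+A$ is from a projector onto a subspace of $H^2$. The \emph{price} and the \emph{weight} of the patch are
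\[
\price=\Res(Z)-\int\chi^2W,\qquad
w=k+\Big\lceil-\tr(P_+A)+12\eta^{-4}\big(1+\cE(\theta)+\dfc(A)\big)\Big\rceil .
\]
They bound the changes of the residual and of the order, and both are additive.

\begin{prop}[Gluing]\label{prop:glue}
For any finite family of patches with disjoint supports, there is $Z\in\cZ$ with
\[
\ind(Z)\le\deg B_0+\sum_iw_i,\qquad
\Res(Z)\le\frac{(1+4\eta)\Res(B_0)+\sum_i\price_i}{1-15\eta}.
\]
If $\Res(B_0)>0$, it can be found by solving one semidefinite program to accuracy $\eta\Res(B_0)$.
\end{prop}

\paragraph{Grids.}
A \emph{grid} $\cG$ is a finite subset of $\T$. It splits $\T$ into half-open arcs, its \emph{cells}. For an arc $J$ let $f_J=B_0\one_J/\sqrt{|J|}$, and let $E_\cG$ project onto the span of the $f_J$ over all cells. We call $\cG$ \emph{fine for $(B,t)$} if
\begin{equation}\label{eq:fine}
\|(I-E_\cG)\Pi_{B_0B}\|_*\le\eta,\qquad \int_JW\le\Res(B_0)/t\quad\text{for every cell }J .
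\end{equation}
Every sufficiently dense uniform grid has this property. The algorithm needs one small grid that serves all relevant $B$. Call a point $a$ of the disk \emph{visible} if $1-|\Theta(a)|^2\ge\eta/n$.

\begin{lemma}\label{lem:grid}
Deleting the invisible zeros from a Blaschke product of degree at most $s$ multiplies its residual by at most $(1-\eta)^{-1}$. Moreover, one can construct from $\Theta$ and $B_0$ a grid of $(n/\eta)^{O(1)}$ points that is fine for $(B,t)$ whenever $\deg B\le s$, all zeros of $B$ are visible, and $t\le14n$.
\end{lemma}

\paragraph{The catalog.}
Given a grid $\cG$ and an integer $M$, we consider the following objects.
\begin{itemize}
\item A \emph{notch} is a function $\nu_{e,h}(\xi)=\min\{1,\dist(\xi,e)/h\}$ on the circle $[0,1)$, where $h$ is a power of two and $e\in h\Z$. We require that $\ell/M\le h\le\ell$ and $\dist(e,u)\le2\ell$ for some $u,v\in\cG$ at distance $\ell>0$.
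\item An \emph{$M$-cutoff} has $\theta=\frac\pi2\one_\Omega\min\nu_{e,h}$. The minimum is over at most $M$ notches, whose centers $e$ include all boundary points of the nonempty set $\Omega$.
\item An \emph{$M$-matrix} is a Hermitian operator $\sum_{J,J'}a_{JJ'}f_Jf_{J'}^*$ of norm at most $2$. Here $J,J'$ range over at most $M$ disjoint arcs with endpoints in $\cG$, and $a_{JJ'}\in M^{-3}(\Z+i\Z)$.
\end{itemize}
There are $O(M|\cG|^2)$ notches, so the number of all these objects is $(M|\cG|)^{O(M^2)}$. Rounding the entries of a Hermitian contraction of size at most $M$ gives an $M$-matrix, with error at most $1/M$ in trace norm.

\paragraph{Dynamic programming.}
Call a family of supports \emph{separated} if, for any two of them, some arc contains one and is disjoint from the other. Let $0=u_0<u_1<\dots<u_r=1$ include the centers of all notches, and suppose that we are given a list of patches with $M$-cutoffs. Put $V(a,a,0)=0$ and $V(a,a,w)=\infty$ for $w\ne0$. For $a<b$, put
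\begin{equation}\label{eq:dp}
V(a,b,w)=\min\Big\{V(a+1,b,w),\ \min\Big[\price+\sum_iV(a_i,b_i,w^{(i)})\Big]\Big\}.
\end{equation}
The inner minimum is over the listed patches with $[u_a,u_{a+1})\subset\Omega\subset[u_a,u_b)$. The intervals $[u_{a_i},u_{b_i})$ are the components of $[u_a,u_b)\setminus\Omega$, of which there are at most $M+1$. The minimum is also over integers $w^{(i)}$ that, together with the weight of the patch, sum to $w$.

Each finite value in \eqref{eq:dp} is the total price of a family with disjoint supports and total weight $w$. Conversely, in a separated family inside $[u_a,u_b)$ that includes such an $\Omega$, every other support lies in a single component. By induction, $V(0,r,w)$ is at most the total price of any separated family from the list with total weight $w$.

Algorithm~\ref{alg:step} combines these steps. The constants $M,M'=\eta^{-O(1)}$ are fixed in Section~\ref{sec:theory}.

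\begin{algorithm}[ht]
\caption{Improvement step}\label{alg:step}
\textbf{Input:} $B_0$ with $\deg B_0\le s$ and $\Lambda:=\Res(B_0)>0$. Use the grid of Lemma~\ref{lem:grid}. Solve every semidefinite program to accuracy $\eta\Lambda/n$, with the additional constraint $Z\preceq5Z_\circ$.
\begin{enumerate}
\item For each $M'$-matrix $A$, minimize $\Res(Z)$ over $Z\in\cZ$ with $Z\succeq_KP+A-5\eta I$. Record $Z/(1-10\eta)$ as a candidate.
\item For each $M$-cutoff, each $M$-matrix supported in it, and each $1\le k\le n$, minimize $\Res(Z)$ over $Z\in\cZ$ subject to \eqref{eq:patch}. List the resulting patches that have $|w|\le2M+n$.
\item Use \eqref{eq:dp} to minimize $V(0,r,w)$ over $w\le s-\deg B_0$. Glue the corresponding family by Proposition~\ref{prop:glue}, and record the result as a candidate.
\item Apply Algorithm~\ref{alg:round} to each candidate, with $j=s$ and $\mu=\eta\Lambda/\Res(Z_\circ)$. Return the Blaschke product with the smallest residual.
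\end{enumerate}
\end{algorithm}

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Accuracy and Complexity Bounds}

We count arithmetic operations on exact real numbers. We treat as primitives the computation of eigenvectors, of roots of polynomials, and of one- and two-dimensional integrals of explicit piecewise analytic functions. The integrals are needed only to form matrices, prices and weights. Semidefinite programs are solved approximately, and their cost is included.

\begin{theorem}\label{th:main}
Let $\veps,\veps_0\in(0,1)$, and let $\eta=c\veps$ with a small absolute constant $c$. Start from $B_0=1$ and iterate Algorithm~\ref{alg:step} for $\lceil\log_2(1/\veps_0)\rceil$ steps, stopping earlier if the residual is at most $\veps_0\|y\|^2$. For arbitrary data in $K$, the result $B$ satisfies
\[
\deg B\le s,\qquad \Res(B)\le(1+\veps)\Opt_s+\veps_0\|y\|^2 .
\]
The number of operations is
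\[
(2n)^{(2/\veps)^{O(1)}}\cdot\mathrm{poly}\Big(p,\ \log\frac1{\veps_0},\ \log\frac1{1-\rho}\Big).
\]
For real data, a symmetrized version of the algorithm gives the same guarantee when both the output and $\Opt_s$ are restricted to real models.
\end{theorem}

To prove the theorem, we fix a level $\Lambda>0$ with $\Lambda\ge\Opt_s$, and introduce
\begin{equation}\label{eq:kappa}
\kappa:=\max_{0\le j\le s}\frac{s-j}{1+\Opt_j/\Lambda}\le n .
\end{equation}
Roughly speaking, $\kappa$ is the number of poles that can be given up for a residual of order $\Lambda$. The algorithm does not need to know it. We say that $B_0$ and $B$ are \emph{$t$-close} if, for every $\alpha\in(0,1)$, the operator $P_B-P_{B_0}$ has at most $t/\alpha^2$ eigenvalues outside $[-\alpha,\alpha]$.

\begin{lemma}\label{lem:close}
Any $B_0,B$ of degree at most $s$ are $t$-close with $t=2\kappa\big(1+2(\Res(B_0)+\Res(B))/\Lambda\big)$.
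\end{lemma}
\begin{proof}
Let $d_+$ and $d_-$ count the eigenvalues above $\alpha$ and below $-\alpha$. Let $j$ count the one-dimensional blocks on which both projectors vanish, together with the two-dimensional blocks with $\sin\vartheta\le\alpha$. Then $j=\deg B_0-d_+=\deg B-d_-$. Since $1-\cos\vartheta\ge\frac12\sin^2\vartheta$, the sum $P_B+P_{B_0}$ has at most $j$ eigenvalues below $\alpha^2/2$ on $H^2$, and hence on $K$. Now \eqref{eq:exact} gives $\Opt_j\le2\alpha^{-2}(\Res(B_0)+\Res(B))$, and \eqref{eq:kappa} gives
\[
d_++d_-\le2(s-j)\le2\kappa(1+\Opt_j/\Lambda)\le t/\alpha^2.\qedhere
\]
\end{proof}

The main structural fact is a converse to Proposition~\ref{prop:glue}. Its loss in the order is a small fraction of $t$, however large the degrees of $B_0$ and $B$ are.

\begin{prop}[Decomposition]\label{prop:decomp}
There are $M,t_0=\eta^{-O(1)}$ with the following property. Let $B_0$ and $B$ be $t$-close with $t\ge t_0$, and let $\cG$ be fine for $(B,t)$. Then there is a separated family of patches, built from $M$-cutoffs and $M$-matrices and having $Z_i\preceq4I$, such that
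\begin{gather*}
\sum_iw_i\le\deg B-\deg B_0+\frac{\eta t}{24},\qquad \sum_ik_i\le\frac{\eta t}{24},\qquad -2M\le w_i\le2M+\frac{\eta t}{24},\\
\sum_i\Res(Z_i)\le(1+3\eta)\Res(B),\qquad \sum_i\int\chi_i^2W\ge(1-\eta)\Res(B_0).
\end{gather*}
\end{prop}

Put $\kappa_0=\max\{t_0,2M/\eta\}$. When $\kappa\ge\kappa_0$, the loss in the order can be paid for in advance.

\begin{lemma}\label{lem:slack}
If $\kappa\ge\kappa_0$, then some $B$ of degree at most $s-\eta\kappa$ has $\Res(B)\le\Opt_s+C\eta\Lambda$.
\end{lemma}
\begin{proof}
Let $B_*$ attain $\Opt_s$. We may assume that $\deg B_*>s-\kappa/2$. Let $j$ attain \eqref{eq:kappa}, let $B_1$ attain $\Opt_j$, and put $\ell=1+\Opt_j/\Lambda$. Then
\[
\deg B_1\le s-\kappa\ell,\qquad \Res(B_*)+\Res(B_1)\le\ell\Lambda .
\]
So $B_*$ and $B_1$ are $t$-close with $t=6\kappa\ell$, and $\deg B_1-\deg B_*\le-t/12$.

Apply Proposition~\ref{prop:decomp} to $B_1$, with reference $B_*$ and any fine grid. The patches of negative weight have total weight at most $-t/24=-\kappa\ell/4$, and their values $\Res(Z_i)$ sum to at most $2\ell\Lambda$. Take these patches in increasing order of $\Res(Z_i)/|w_i|$ until $\sum|w_i|\ge\eta\kappa$. At that point $\sum|w_i|\le\eta\kappa+2M\le2\eta\kappa$, so the chosen patches satisfy
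\[
\sum\price_i\le\sum\Res(Z_i)\le2\eta\kappa\cdot\frac{2\ell\Lambda}{\kappa\ell/4}=16\eta\Lambda .
\]
It remains to apply Proposition~\ref{prop:glue} and \eqref{eq:exact}.
\end{proof}

When $\kappa<\kappa_0$, the entire difference of the projectors can be guessed. This follows from the next lemma, which is also the first step in the proof of Proposition~\ref{prop:decomp}.

\begin{lemma}\label{lem:approx}
For $\delta\in(0,1)$ there is $C_1=(\eta\delta)^{-O(1)}$, $C_1\ge1$, with the following property. Let $B_0$ and $B$ be $t$-close with $t\ge1$, and let $\cG$ be fine for $(B,t)$. Then there are a Hermitian contraction $A$ of finite rank and a grid $\cX\subset\cG$ of at most $C_1t$ points such that:
\begin{enumerate}
\item[(a)] $\|P_B-P-A\|\le\eta$, $\ P_-A=0$, and $\tr A=\deg B_0-\deg B$;
\item[(b)] $\|(P+A)^2-(P+A)\|_*\le\delta t$, and $\|[\chi,A]\|_\F^2\le C_1\cE(\chi)$ for every Lipschitz $\chi$;
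\item[(c)] $\|A-E_\cX AE_\cX\|_*\le\delta t+2\eta$, and $\int_JW\le\Res(B_0)/t$ for every cell $J$ of $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We claim that one run of Algorithm~\ref{alg:step}, with $\Lambda=\Res(B_0)$, returns a residual of at most
\begin{equation}\label{eq:onestep}
\Opt_s+C\eta\Lambda .
\end{equation}
The returned degree is always at most $s$ by Lemma~\ref{lem:round}. By the same lemma, it suffices to exhibit a candidate of index at most $s$ whose residual obeys a bound of the form \eqref{eq:onestep}.

If $\kappa<\kappa_0$, let $B$ attain $\Opt_s$. Otherwise take $B$ from Lemma~\ref{lem:slack}. In both cases, delete its invisible zeros. Then $\Res(B)\le\Opt_s+C\eta\Lambda\le2\Lambda$. By Lemma~\ref{lem:close}, $B_0$ and $B$ are $t$-close with $t=14\max\{\kappa,1\}\le14n$, and the grid of the algorithm is fine for $(B,t)$.

\emph{Case $\kappa<\kappa_0$.} Apply Lemma~\ref{lem:approx} with $\delta=\eta/(14\kappa_0)$, and set $M'=\lceil14C_1\kappa_0\rceil\ge1/\eta$. Rounding $E_\cX AE_\cX$ gives an $M'$-matrix $\wh A$ with $\|P_B-P-\wh A\|\le5\eta$. For this matrix, $P_B$ is feasible in Step 1, and every feasible $Z$ satisfies $Z\succeq_KP_B-10\eta I$. So the candidate has index at most $s$ and residual at most $(\Res(B)+\eta\Lambda)/(1-10\eta)$.

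\emph{Case $\kappa\ge\kappa_0$.} Since $\eta t/24\le\eta\kappa\le n$, Proposition~\ref{prop:decomp} gives a separated family of at most $n$ patches, with $k_i\le n$, $|w_i|\le2M+n$, and
\[
\sum_iw_i\le s-\deg B_0,\qquad\sum_i\price_i\le(1+3\eta)\Res(B)-(1-\eta)\Lambda .
\]
For each of them, Step 2 lists a patch with the same support and weight, whose price is larger by at most $\eta\Lambda/n$. By \eqref{eq:dp} and Proposition~\ref{prop:glue}, the candidate of Step 3 has index at most $s$ and residual at most $((1+3\eta)\Res(B)+6\eta\Lambda)/(1-15\eta)$.

This proves \eqref{eq:onestep}. After $i$ steps the residual is thus at most $\Opt_s/(1-C\eta)+(C\eta)^i\|y\|^2$, which gives the accuracy bound when $C\eta\le\veps/2$. The operation count and the real case are treated at the end of Appendix~\ref{sec:proofs}.
\end{proof}

\subsection{Statistical Consequences}

We return to the model \eqref{eq:obs}. For a discount factor $q\in(0,1]$, let $\|x\|_{(q)}^2=\sum_{\tau\ge0}q^{2\tau}|x_\tau|^2$.

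\begin{corollary}\label{cor:stat}
Fix $\veps\in(0,1)$. Let $x$ satisfy a linear recurrence of order $s$ and have $\|x\|_{(q)}<\infty$. Let $\tilde x$ be any estimate supported on $[0,n-1]$. From $\tilde x$ one can compute, in time polynomial in $n$ and $\log(2+\|\tilde x\|/\sigma)$, a recurrence of order at most $s$ and a solution $\wh x$ of it such that
\[
\|\wh x-x\|_{(q)}\le(2+\veps)\|\tilde x-x\|_{(q)}+\sigma .
\]
\end{corollary}
\begin{proof}
Multiplication by $q^{\pm\tau}$ preserves the order of a recurrence. Apply Theorem~\ref{th:main} to $(q^\tau\tilde x_\tau)$, with $\veps_0\|\tilde x\|_{(q)}^2\le\sigma^2$. Project onto $K_B$ and multiply by $q^{-\tau}$. Since $\Opt_s\le\|\tilde x-x\|_{(q)}^2$, we get $\|\wh x-\tilde x\|_{(q)}\le(1+\veps)\|\tilde x-x\|_{(q)}+\sigma$. Now use the triangle inequality.
\end{proof}

For example, let $x$ lie in a shift-invariant subspace of two-sided sequences of dimension $s$, and let $n\ge Cs$ be odd. With probability at least $1-\delta$, the tractable estimator of \cite{Ost24} has total squared error on the window at most
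\[
R=C\sigma^2\big(s\log(en)+\log(1/\delta)\big)\log^2(es)\log(en/s).
\]
Corollary~\ref{cor:stat} turns it into a proper estimator with
\[
\|\wh x-x\|_{(q)}^2\le C\Big(R+\sum_{\tau\ge n}q^{2\tau}|x_\tau|^2\Big).
\]
For a transient that has died out by time $n$, one can take $q=1$. For an undamped oscillation with $|x_\tau|\le a$, one can take $q=e^{-1/n_0}$. This gives squared error $O(R)$ on $[0,n_0]$ as soon as $n\ge n_0\log(a\sqrt{1+n_0}/\sigma)$.

\paragraph{Discussion: scope of the result.}
Theorem~\ref{th:main} concerns the norm on the half-line. For a finite record, the fitted signal is charged for its tail. Least squares on a finite window with a free tail is a different problem, for which we have no analogue of Lemma~\ref{lem:round} and make no claim. We have not analyzed bit complexity.

The exponent in the running time is very large, so the theorem settles polynomial-time approximability without providing a practical method, and we report no experiments. Lemma~\ref{lem:round} alone does give a simple procedure: minimize $\Res(Z)$ over $Z\in\cZ$ under the convex constraint $\tr(I-Z)_+\le s$. Every $P_B$ with $\deg B\le s$ is feasible, so the value is a lower bound on $\Opt_s$. The $(2s+1)$-st smallest eigenvalue of a feasible $Z$ exceeds $1/2$. Hence, when $2s<n$, Algorithm~\ref{alg:round} returns a model of order at most $2s$ with residual at most $2\Opt_s$, up to the tolerances.

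\appendix
\section{Technical proofs}\label{sec:proofs}

\subsection{Rounding and gluing}

\paragraph{Proof of Lemma~\ref{lem:round}.}
Let $Z'=Z+\mu Z_\circ$ and $G=(Z')^{-1}$. Since $Z'-T^*Z'T\succeq\mu I$, we have $\|G^{-1/2}TG^{1/2}\|<1$. Passing to the adjoint gives $TGT^*\prec G$. Extend $G$ by zero to $H^2$, and consider the form
\[
Q(u)=\lambda^{-1}\|u\|^2-\langle Gu,u\rangle .
\]
It has two properties:
\begin{itemize}
\item[(i)] $Q(zu)\ge Q(u)$, strictly for $u\in K\setminus\{0\}$, because $\Pi_\Theta(zu)=T^*\Pi_\Theta u$;
\item[(ii)] $Q(u+ag)=Q(u)$ for all $a\in\C$, because $Gg=\lambda^{-1}g$.
\end{itemize}

For a polynomial $\pi=\pi(0)+z\pi_1$, they give $Q(g\pi)=Q(zg\pi_1)\ge Q(g\pi_1)$. By induction on the degree, $Q(g\pi)\ge0$. The inner factor of the rational function $g$ is $B$, so the functions $g\pi$ are dense in $BH^2$ by Beurling's theorem. Hence $\|P_BG^{1/2}\|^2=\|G^{1/2}P_B\|^2\le\lambda^{-1}$. This is the inequality $\lambda P_B\preceq_KZ'$.

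Let $d=\deg B$, and let $\pi_B$ be the monic polynomial with the same zeros as $B$. The space $U=\{g\pi/\pi_B:\deg\pi<d\}$ lies in $K$ and has dimension $d$. Define $L:U\to U$ by replacing $\pi$ with $z\pi\bmod\pi_B$. Then $zu-Lu$ is a multiple of $g$. The eigenvalues of $L$ are the zeros of $B$, so $L^k\to0$. Thus, for $0\ne u\in U$,
\[
Q(u)<Q(Lu)\le Q(L^2u)\le\cdots\to0 .
\]
It follows that $G$ has at least $d$ eigenvalues strictly above $\lambda^{-1}$, so $d\le j$.

If $\ind(Z)\le j<n$, then $\lambda\ge1$, and letting $\mu\to0$ gives $\Opt_j\le\Res(Z)$. For $j\ge n$ we have $\Opt_j=0$. The reverse inequality in \eqref{eq:exact} follows by taking $Z=P_B$ for an optimal $B$. \qed

\medskip
The next two proofs use the elementary implication
\begin{equation}\label{eq:elem}
0\le a\le v,\quad b,r\ge0,\quad a\le b+r\quad\Longrightarrow\quad a^2\le b^2+2vr .
\end{equation}

\paragraph{Proof of Lemma~\ref{lem:local}.}
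Let $\cE=\sum_i\cE(\chi_i)$. By \eqref{eq:energy}, the Hankel operator with symbol $(\chi_1,\dots,\chi_N)$ has squared Frobenius norm at most $\cE$. Theorem~\ref{th:aak} gives $\beta$ of degree at most $\cE/\eta^2$, and $\gamma_i\in H^\infty$ with $\sum_i|\gamma_i-\beta\chi_i|^2\le\eta^2$. In particular,
\[
\sum_i|\gamma_i|^2\le\sum_i\chi_i^2+3\eta\le4 .
\]
Take $Z_i=\gamma_iP_B\bar\gamma_i$. The bound on the residuals follows from \eqref{eq:cone}.

Let $\omega_i=\min\{1,\chi_i/\eta\}$. Then $\cE(\omega_i)\le\cE(\chi_i)/\eta^2$ and $|\omega_i\gamma_i-\beta\chi_i|\le2\eta\one_{\Omega_i}$. For $x\in K$, put
\[
v=\|\one_{\Omega_i}x\|,\qquad r_1=\|(P_B-P_{B\beta})\chi_ix\|,\qquad r_2=\|[\omega_i,P_B]\bar\gamma_ix\| .
\]
Since $\|P_{B\beta}u\|=\|P_B\bar\beta u\|$, we have
\[
\|P_B\chi_ix\|\le\|P_B\bar\beta\chi_ix\|+r_1\le\|P_B\omega_i\bar\gamma_ix\|+2\eta v+r_1\le\|P_B\bar\gamma_ix\|+2\eta v+r_1+r_2 .
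\]
The left-hand side is at most $v$, so \eqref{eq:elem} yields
\[
\|P_B\chi_ix\|^2\le\langle Z_ix,x\rangle+6\eta v^2+(r_1^2+r_2^2)/\eta .
\]
Let $Y_i$ be the operator on $K$ with form $(r_1^2+r_2^2)/\eta$. The operator $P_B-P_{B\beta}$ is a projector of rank $\deg\beta$, and $\sum_i\chi_i^2\le1$. Therefore $\eta\sum_i\tr Y_i\le\deg\beta+4\sum_i\cE(\omega_i)\le5\cE/\eta^2$. \qed

\paragraph{Proof of Proposition~\ref{prop:glue}.}
For the empty family, take $Z=P$. Otherwise number the patches by $i\ge1$, and put
\[
\cE=\sum_i(1+\cE(\theta_i)),\qquad d=\sum_i\dfc(A_i),\qquad A=\sum_iA_i,\qquad\chi_0=\cos\Big(\sum_i\theta_i\Big).
\]
The supports are disjoint, so $\sum_{i\ge0}\chi_i^2=1$ and
\[
\sum_{i\ge0}|\chi_i(\xi)-\chi_i(\xi')|^2\le2\sum_{i\ge1}|\theta_i(\xi)-\theta_i(\xi')|^2 .
\]
Hence $\sum_{i\ge0}\cE(\chi_i)\le2\cE$.

\emph{The background.} Lemma~\ref{lem:local}, applied to $B_0$ and the single function $\chi_0$, gives $Z_0\in\cZ$ and $Y_0\succeq0$ with
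\begin{equation}\label{eq:background}
Z_0+Y_0\succeq_K\chi_0P\chi_0-6\eta I,\qquad\tr Y_0\le10\cE/\eta^3,
\end{equation}
and with $\Res(Z_0)\le\int\chi_0^2W+3\eta\Res(B_0)$. The algorithm minimizes $\Res(Z_0)$ subject to \eqref{eq:background}, and so obtains this bound with $4\eta$ in place of $3\eta$. Thus $Z':=\sum_{i\ge0}Z_i$ satisfies
\[
\Res(Z')\le(1+4\eta)\Res(B_0)+\sum_i\price_i .
\]

\emph{Summing the cutoffs.} Since $\|Px\|^2=\sum_{i\ge0}\|\chi_iPx\|^2$, the triangle inequality and \eqref{eq:elem} give
\[
\|Px\|^2\le\sum_{i\ge0}\|P\chi_ix\|^2+\eta\|x\|^2+\eta^{-1}\sum_{i\ge0}\|[\chi_i,P]x\|^2 .
\]
The last form has trace at most $2\cE/\eta$. Adding \eqref{eq:background} and the inequalities \eqref{eq:patch}, we get
\begin{equation}\label{eq:sum}
Z'\succeq_KP+A-14\eta I-Y,\qquad Y\succeq0,\qquad\tr Y\le\eta\sum_ik_i+12\cE/\eta^3 .
\end{equation}

\emph{Counting eigenvalues.} Let $G=P+A$ and $D=P_+-P_+GP_+$. The operator $D$ has finite rank, and $\tr D=\deg B_0-\tr(P_+A)$. Moreover,
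\[
D^2-D=P_+(G^2-G)P_+-P_+AP_-AP_+ .
\]
Since $A_iA_{i'}=0$ for $i\ne i'$, we have $G^2-G=\sum_i\big((P+A_i)^2-(P+A_i)\big)$ and $\|P_-A\|_\F^2=\sum_i\|P_-A_i\|_\F^2$. Hence $\|D^2-D\|_*\le d$.

A real number $u$ is within $2|u^2-u|$ of $\{0,1\}$. So some projector $\Pi$ satisfies $\|D-\Pi\|_*\le2d$, and then $\rank\Pi\le\tr D+2d$. Now \eqref{eq:sum} becomes
\[
Z'\succeq_K(1-14\eta)I-\Pi-(Y+|D-\Pi|).
\]
On $K$, the last operator has at most $(\tr Y+2d)/\eta$ eigenvalues above $\eta$. Therefore $Z=Z'/(1-15\eta)$ satisfies
\[
\ind(Z)\le\deg B_0-\tr(P_+A)+\sum_ik_i+12\cE/\eta^4+4d/\eta\le\deg B_0+\sum_iw_i ,
\]
as claimed. \qed

\subsection{Step functions}

\begin{lemma}\label{lem:step}
Let $\beta$ be a Blaschke product of degree $d$, and let $\alpha\in(0,1)$. One can construct a grid $\cG$ of $O(1+d\alpha^{-3})$ points such that $\int_J|\beta'|\le\alpha$ on every cell, and
\[
\|(I-E_\cG)B_0\bar\beta_1\Pi_\beta\|_\F\le\alpha\sqrt d\qquad\text{for every Blaschke product }\beta_1\text{ dividing }\beta .
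\]
\end{lemma}
\begin{proof}
It suffices to approximate each $\bar\beta_1e_j$, with $e_j$ from \eqref{eq:basis}, by a step function to within $\alpha$ in $L^2$. Let $a$ be a zero of $\beta$, let $h=1-|a|$, and let $\varphi$ be the angle measured from $\arg a$. Then $|k_a|^2\le Ch/(h^2+\varphi^2)$ and $\|k_a'\|\le1/h$. Place $O(\alpha^{-3})$ points with spacing at most $c\alpha h$ on the arc $|\varphi|\le\min\{\pi,h/(c\alpha)^2\}$. By the Poincar\'e inequality on this arc and the pointwise bound outside it, $k_a$ is within $\alpha/2$ of a step function. Do this for every zero.

Next, add $O(1+d/\alpha)$ points so that $\int_J|\beta'|\le\alpha/(8\pi)$ on every cell. Since $|\beta'|=\sum_j|b_{a_j}'|$ on $\T$, the unimodular function $\bar\beta_1b_{a_1}\cdots b_{a_{j-1}}$ oscillates by at most $\alpha/2$ on each cell. Replacing it by one of its values on each cell completes the proof.
\end{proof}

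\paragraph{Proof of Lemma~\ref{lem:grid}.}
Let $B=B_1b_a$, and put $u^l=P_+(\bar B_1y^l)\in K$. Then
\[
\Res(B)=\sum_l\big(\|u^l\|^2-|\langle u^l,k_a\rangle|^2\big)\ge|\Theta(a)|^2\Res(B_1).
\]
The first claim follows, since $(1-\eta/n)^n\ge1-\eta$.

Let $L=\lceil(2n/\eta)\log(8n^2/\eta)\rceil$ and $\Xi=B_0\Theta^{Ln}$. Take the grid of Lemma~\ref{lem:step} for $\beta=\Xi$ and $\alpha=\eta/(14n\sqrt{\deg\Xi})$. The second condition in \eqref{eq:fine} follows from \eqref{eq:density} and $|\Theta'|\le|\Xi'|$. The choice $\beta_1=B_0$ gives $\|(I-E_\cG)\Pi_\Xi\|\le\eta/(14n)$.

If the zeros $a_j$ of $B$ are visible, then $|\Theta(a_j)|^L\le\eta/(8n^2)$. So the function
\[
F=\Theta^{L(n-\deg B)}\prod_j\big(\Theta^L-\Theta(a_j)^L\big)
\]
lies in $BH^\infty$ and is within $\eta/(4n)$ of $\Theta^{Ln}$ in the uniform norm. Since $K_{B_0B}$ is orthogonal to $B_0FH^2$, we get $\|P_\Xi\Pi_{B_0B}\|\le\eta/(4n)$. Hence $\|(I-E_\cG)\Pi_{B_0B}\|\le\eta/(2n)$. This operator has rank at most $2n$, which proves the first condition in \eqref{eq:fine}. \qed

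\paragraph{Proof of Lemma~\ref{lem:approx}.}
Let $\Delta=P_B-P$. Split $(\eta/2,\eta]$ into $r=\lceil4/(\eta^2\delta)\rceil$ equal intervals. One of them, $(u,v]$, contains the moduli of at most $\delta t$ eigenvalues of $\Delta$. Let $g$ be the odd function that vanishes on $[0,u]$, is the identity on $[v,1]$, and is linear in between. It is $2r$-Lipschitz. Put $A=g(\Delta)$, so that $\rank A\le4t/\eta^2$.

On one-dimensional blocks $A=\Delta$, and on two-dimensional blocks both operators have trace zero. Together with $|g(x)-x|\le\eta$, this gives (a). On each block, $P+A$ is a convex combination of $P$ and $P_B$. It equals one of them, except on blocks of total dimension at most $\delta t$. This gives the first part of (b). Comparing matrix entries in an eigenbasis of $\Delta$ gives the second part:
\[
\|[\chi,A]\|_\F\le2r\|[\chi,\Delta]\|_\F\le4r\sqrt{\cE(\chi)} .
\]

For (c), put $\alpha=\delta\eta^2/28$ and $\phi=\bar B_0B$. Then
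\[
\bar B_0\Delta B=P_-\phi P_+-P_+\phi P_- .
\]
The first term is the Hankel operator of $\phi$, and the second is the adjoint of the Hankel operator of $\bar\phi$. Together they have at most $t/\alpha^2$ singular values above $\alpha$. By Theorem~\ref{th:aak}, they are within $\alpha$ of operators with ranges in $\bar\beta_1K_{\beta_1}$ and $K_{\beta_2}$ respectively, where $\beta=\beta_1\beta_2$ has degree at most $t/\alpha^2$. Both ranges lie in $\bar\beta_1K_\beta$. So $\Delta=\Delta_1+\Delta_2$, where $\|\Delta_2\|\le2\alpha$, $\|\Delta_1\|\le3$, and the range of $\Delta_1$ lies in $B_0\bar\beta_1K_\beta$.

Let $\cX_0$ be the grid of Lemma~\ref{lem:step} for $\beta$, with accuracy $\alpha^2$. Add $\lceil t\rceil$ points to it so that every cell has $W$-mass at most $\Res(B_0)/t$. Write $A=\Delta H$, where $H$ is a contraction of rank at most $4t/\eta^2$. Then
\[
\|(I-E_{\cX_0})A\|_\F\le3\alpha^2\sqrt{t/\alpha^2}+2\alpha\sqrt{4t/\eta^2}\le7\alpha\sqrt t/\eta .
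\]
By the bound on the rank, $\|(I-E_{\cX_0})A\|_*\le14\alpha t/\eta^2=\delta t/2$.

Let $\cX$ consist of both endpoints of every cell of $\cG$ that meets $\cX_0$. It has $O(t\alpha^{-8})$ points. Each of its cells is either a cell of $\cG$ or a part of a cell of $\cX_0$, which gives the bound on the $W$-mass. Also $(I-E_\cX)E_\cG E_{\cX_0}=0$, and the range of $A$ lies in $K_{B_0B}$. Therefore
\[
\|(I-E_\cX)A\|_*\le\|(I-E_\cG)A\|_*+\|(I-E_{\cX_0})A\|_*\le\eta+\delta t/2 .
\]
Finally, $\|A-E_\cX AE_\cX\|_*\le2\|(I-E_\cX)A\|_*$. \qed

\subsection{Proof of Proposition~\ref{prop:decomp}}

The cells of $\cX$ may have very different lengths, so grouping consecutive cells need not give cutoffs of small energy. The following construction allows the groups to have holes.

\begin{lemma}\label{lem:geom}
For $\alpha\in(0,1/2)$ there is $M=\alpha^{-O(1)}$ with the following property. For every grid $\cX\subset\cG$ of $m$ points, there are $M$-cutoffs $(\Omega_i,\theta_i)$ with separated supports, and groups of at most $M$ cells of $\cX$, such that $\theta_i=\pi/2$ on the cells of group $i$, at most $\alpha m+M$ cells belong to no group, and
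\[
\sum_i(1+\cE(\theta_i))\le\alpha m .
\]
\end{lemma}
\begin{proof}
Put $q=\lceil28/\alpha\rceil$, $L=\lceil21\sqrt q/\alpha\rceil$ and $M=\max\{100L,8q\}$. Initially all points of $\cX$ are \emph{active}. While at least $100L$ points are active, perform the following step, numbered $j=1,\dots,N$.

Take a shortest closed arc that contains $L$ active points, and let $\ell_j\le1/100$ be its length. Let $h_j$ be the largest power of two not exceeding $\ell_j/(4q)$. Each of the two adjacent open arcs of length $\ell_j$ contains fewer than $L$ active points, and at least $2q$ consecutive half-open dyadic intervals of length $h_j$. On each side, choose two consecutive such intervals that together contain at most $L/q$ active points. Call their union a \emph{zone}, and attach to it the notch of width $h_j$ centered at its midpoint. Let $I_j$ be the half-open arc between the two midpoints that contains the shortest arc. Deactivate all points of $I_j$ and of the two zones.

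Each step deactivates between $L$ and $3L$ points, so $N\le m/L$. The lengths $\ell_j$ and $h_j$ do not decrease with $j$. Let $\nu_j$ be the minimum of the two notches of step $j$, and define
\[
\Omega_j=I_j\setminus\bigcup_{i<j}I_i,\qquad
\theta_j=\frac\pi2\one_{\Omega_j}\min_{i\le j}\nu_i=\frac\pi2\min\Big\{\one_{I_j}\nu_j,\ \min_{i<j}\one_{\T\setminus I_i}\nu_i\Big\}.
\]
The supports are separated, since for $i<j$ the arc $I_i$ contains $\Omega_i$ and is disjoint from $\Omega_j$.

\emph{Energy.} The functions $\one_{I_j}\nu_j$ and $1-\one_{\T\setminus I_j}\nu_j$ are trapezoids, with support of length at most $24qh_j$ and two slopes of width $h_j$. The inequality $\cE(\psi)\le\|\psi\|\|\psi'\|/(2\pi)$ bounds the energy of each by $2\sqrt q$. For given $\xi,\xi'$, at most two of the differences $\theta_j(\xi)-\theta_j(\xi')$ are nonzero. Each is at most $\pi/2$ times the largest difference among the $2N$ trapezoids, in absolute value. By \eqref{eq:energy},
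\[
N+\sum_j\cE(\theta_j)\le21N\sqrt q\le\alpha m .
\]

\emph{Number of notches.} In the definition of $\theta_j$, only notches whose zones meet $\Omega_j$ matter. Let $r_j$ be their number. Their centers include all boundary points of $\Omega_j$. A dyadic interval of length $h_i$ is inside or outside each $I_j$ with $j\ge i$, so it meets at most one $\Omega_j$ with $j\ge i$. The zones of one step consist of four such intervals, whence $\sum_jr_j\le4N$. Discard the at most $4N/q$ indices with $r_j>q$. The remaining cutoffs are $M$-cutoffs.

\emph{Groups.} Let $\Omega_j'$ be $\Omega_j$ with the zones of steps $i\le j$ removed, and let group $j$ consist of the cells contained in $\Omega_j'$. On this set $\theta_j=\pi/2$. The points of $\cX$ in $\Omega_j'$ are exactly those deactivated at step $j$ that lie outside its two zones. So the group has at most $3L$ cells.

At most $100L+2NL/q+12NL/q$ points lie in no retained set $\Omega_j'$. A cell whose left endpoint is in $\Omega_j'$, but which is not contained in $\Omega_j'$, contains one of the $4N$ endpoints of zones. Hence at most $100L+14m/q+4m/L\le M+\alpha m$ cells belong to no group.
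\end{proof}

\paragraph{Choice of parameters.}
Let $\delta=c\eta^5$ with a small absolute constant $c$. Take $A$, $\cX$ and $C_1$ from Lemma~\ref{lem:approx}, and put $\alpha_1=\delta^2/(16C_1^2)$. Apply Lemma~\ref{lem:geom} to $\cX$ with $\alpha=\alpha_1/(2C_1)$. This defines $M$, and we set $t_0=2M/\alpha_1$. Since $m=|\cX|\le C_1t$, at most $\alpha_1t$ cells belong to no group, and
\begin{equation}\label{eq:smallenergy}
\sum_i(1+\cE(\theta_i))\le\alpha_1t .
\end{equation}
Note that $\cE(\chi_i)\le\cE(\theta_i)$.

\paragraph{The matrices.}
Let $E_i$ project onto the span of the $f_J$ over the cells of group $i$, and let $E=\sum_iE_i$. Round $E_iAE_i$ to an $M$-matrix $A_i$, and put $\wh A=\sum_iA_i$. Then $\|\wh A\|\le2$, $\rank\wh A\le C_1t$, and $\chi_i\wh A=\wh A\chi_i=A_i$.

Since $E_\cX-E$ has rank at most $\alpha_1t$, we have $\|E_\cX AE_\cX-EAE\|_*\le2\alpha_1t$. For $i\ne i'$ we have $E_iAE_{i'}=E_i[\chi_i,A]E_{i'}$. So Lemma~\ref{lem:approx}(b) and \eqref{eq:smallenergy} give
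\[
\Big\|EAE-\sum_iE_iAE_i\Big\|_*\le\sqrt m\,\Big(\sum_i\|[\chi_i,A]\|_\F^2\Big)^{1/2}\le C_1\sqrt{\alpha_1}\,t .
\]
The rounding errors sum to at most $\alpha_1t$, and $2\eta\le\alpha_1t$. Together with Lemma~\ref{lem:approx}(c), this yields
\begin{equation}\label{eq:Ahat}
\|A-\wh A\|_*\le\delta t+4\alpha_1t+C_1\sqrt{\alpha_1}\,t\le2\delta t .
\end{equation}

\paragraph{The defects.}
Let $X=(P+\wh A)^2-(P+\wh A)$. Since $\|P+A\|\le1$ and $\|P+\wh A\|\le3$, Lemma~\ref{lem:approx}(b) and \eqref{eq:Ahat} give $\|X\|_*\le11\delta t$. Direct expansion shows that
\[
(P+A_i)^2-(P+A_i)=\chi_iX\chi_i+[P,\chi_i]A_i+A_i[\chi_i,P].
\]
The supports are disjoint, so $\sum_i\|\chi_iX\chi_i\|_*\le\|X\|_*$. By the Cauchy--Schwarz inequality, the commutator terms contribute at most $2\sqrt{\alpha_1t}\,\|\wh A\|_\F\le4\sqrt{\alpha_1C_1}\,t\le\delta t$ in total. Finally,
\[
\sum_i\|P_-A_i\|_\F^2=\|P_-(\wh A-A)\|_\F^2\le3\|\wh A-A\|_*\le6\delta t .
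\]
Hence $\sum_i\dfc(A_i)\le18\delta t$.

\paragraph{The patches.}
Apply Lemma~\ref{lem:local} to $B$ and the functions $\chi_i$, obtaining $Z_i$ and $Y_i$. By Lemma~\ref{lem:approx}(a),
\[
\chi_iP_B\chi_i\succeq\chi_iP\chi_i+A_i-\eta\one_{\Omega_i}-\chi_i|A-\wh A|\chi_i .
\]
So \eqref{eq:patch} holds with $Y$ equal to $Y_i'$, the restriction to $K$ of the form of $Y_i+\chi_i|A-\wh A|\chi_i$, and with $k_i=\lfloor\tr Y_i'/\eta\rfloor+1$. We have $\sum_i\tr Y_i'\le5\alpha_1t/\eta^3+2\delta t$. Collecting the bounds,
\[
\sum_i\big(w_i+\tr(P_+A_i)\big)\le C\delta t/\eta^4\le\eta t/48
\]
when $c$ is small. Each term on the left is at least $k_i$, and $|\tr(P_+A_i)|\le2M$. This gives the bounds on $\sum_ik_i$ and on each $w_i$. The bound on $\sum_iw_i$ follows from
\[
\sum_i\tr(P_+A_i)\ge\tr A-2\delta t\ge\deg B_0-\deg B-\eta t/48 .
\]
Lemma~\ref{lem:local} gives $\sum_i\Res(Z_i)\le(1+3\eta)\Res(B)$. Finally, $\sum_i\chi_i^2=1$ outside at most $\alpha_1t$ cells, whose total $W$-mass is at most $\alpha_1\Res(B_0)\le\eta\Res(B_0)$. \qed

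\subsection{End of the proof of Theorem~\ref{th:main}}

\paragraph{Operation count.}
The catalogs contain $(2n)^{\eta^{-O(1)}}$ objects. The listed weights are bounded by $2M+n$, and a family with disjoint supports has at most $r=O(M|\cG|^2)$ members. So the table \eqref{eq:dp} is also filled in $(2n)^{\eta^{-O(1)}}$ operations.

Every semidefinite program minimizes $\Res(Z)$ over $n\times n$ Hermitian matrices, under constraints of the form
\[
Z\succeq T^*ZT,\qquad Z\preceq5Z_\circ,\qquad Z+Y\succeq G,\qquad Y\succeq0,\qquad\tr Y\le b .
\]
Here $G\preceq3I$, and either $b\ge\eta$ or $Y$ is absent. We may assume that $b\le3n$, since otherwise $(Z,Y)=(0,3I)$ is optimal. The feasible points used in the analysis have $Z\preceq4I\preceq5Z_\circ$.

Since $Z_\circ-T^*Z_\circ T=I$, the feasible set contains a ball of radius $\eta/\mathrm{poly}(n)$ around the point $(4Z_\circ,\eta I/(2n))$. In the basis \eqref{eq:basis} of $K$,
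\[
\tr Z_\circ=\sum_j\langle(ze_j)',e_j\rangle\le\sum_j\|(ze_j)'\|\le\frac{4n^2}{1-\rho},
\]
so the feasible set has diameter at most $\mathrm{poly}(n)/(1-\rho)$. The required accuracy is at least $\eta\veps_0\|y\|^2/n$. The ellipsoid method \cite{BN01} therefore returns a feasible point of that accuracy in $\mathrm{poly}(n)\log\frac{2n}{\eta\veps_0(1-\rho)}$ operations. The number $p$ enters only when $\Res$ and $W$ are formed.

\paragraph{Real data.}
Suppose that $\Theta$ and the $y^l$ have real coefficients. Call a function or an operator real if it is invariant under the conjugation $f(\xi)\mapsto\overline{f(\bar\xi)}$. For real $Z$, Algorithm~\ref{alg:round} can use a real eigenvector, and then returns a real $B$. So \eqref{eq:exact} and Lemma~\ref{lem:close} hold within the real class. Invisible zeros come in conjugate pairs or are real, so deleting them also stays within this class.

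Use grids that are symmetric and contain $\pm1$. Restrict each cutoff to the upper half-circle and extend it evenly, dropping those whose support becomes empty. In Lemma~\ref{lem:geom}, this at most doubles the sizes of the groups and the number of ungrouped cells. By \eqref{eq:energy}, it multiplies each energy by at most $4$. These factors are absorbed in $\alpha$ and $M$.

For real $B_0$ and $B$, the operators $A$ and $E_i$ are now real, and the entries can be rounded symmetrically. Averaging $(Z,Y)$ with its conjugate then preserves \eqref{eq:patch}, \eqref{eq:background}, the constraint in Step 1, and the residual. So all semidefinite programs may be restricted to real matrices. The restricted supports are still separated, and \eqref{eq:dp} is run on the upper half-circle. The rest of the proof is unchanged. \qed

\end{document}
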